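\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{Hot spots in convex domains are within\\ $2\sqrt3$ inradii of the tips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\mathbb R^2$ be bounded and convex, and let $x_1,x_2$ be the endpoints of a diameter. Steinerberger proved that the extrema of a first nontrivial Neumann eigenfunction lie within distance $c\cdot\inrad(\Omega)$ of $\{x_1,x_2\}$ for some universal $c$. We show that the optimal constant is $c=2\sqrt3$ and that only the equilateral triangle attains it. For long domains we obtain the bound $2\inrad(\Omega)+O(\inrad(\Omega)^2/\diam(\Omega))$, in which both the constant $2$ and the order of the error are optimal.
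\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
Let $\Omega\subset\mathbb R^2$ be a bounded convex domain, let $\mu_1$ be its smallest positive Neumann eigenvalue, and let $u\not\equiv0$ solve
\begin{align*}
-\Delta u&=\mu_1u\quad\text{in }\Omega,\\
\partial_\nu u&=0\qquad\text{on }\partial\Omega
\end{align*}
in the weak sense. The points of $\overline\Omega$ where $u$ is largest or smallest are the \emph{hot spots}. Steinerberger \cite{stein} showed that they lie within $c\cdot\inrad(\Omega)$ of the endpoints of any diameter, the \emph{tips}. He left $c$ unspecified and noted that the disk forces $c\ge\sqrt2$. We determine the best constant.

\begin{theorem}\label{main}
Let $x_1,x_2\in\overline\Omega$ satisfy $|x_1-x_2|=\diam(\Omega)$. If $u$ has a global maximum or minimum at $p\in\overline\Omega$, then
$$\dist(p,\{x_1,x_2\})\le2\sqrt3\,\inrad(\Omega).$$
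Equality holds for some choice of $u,p,x_1,x_2$ if and only if $\Omega$ is an equilateral triangle.
\end{theorem}

The boundary need not be smooth and $\mu_1$ need not be simple. The constant improves when the domain is long.

\begin{theorem}\label{long}
There is a universal $C$ such that, in the same setting,
$$\dist(p,\{x_1,x_2\})\le2\inrad(\Omega)+C\,\frac{\inrad(\Omega)^2}{\diam(\Omega)}.$$
\end{theorem}

On arbitrarily thin isosceles triangles the reverse inequality holds with $C=2$, see \S3.

\subsection{Related results}
Rauch's Hot Spots conjecture asks whether the hot spots lie on the boundary. It fails for some planar domains with holes \cite{bw} and for some convex sets in high dimensions \cite{dios}. After many partial results, among them \cite{bb,jm,miya}, a recent preprint of OpenAI \cite{openai} proves it for smooth simply connected planar domains, and Ba\~nuelos \cite{ban} extends this to Lipschitz domains. These theorems do not say where on the boundary the hot spots are, and we do not use them. Concerning location, Jerison \cite{jerison} found the nodal line up to a multiple of the inradius, Rohleder \cite{rohl} excluded interior critical points from a central region, and Chen, Gui \& Yao \cite{cgy} showed that the hot spots of a triangle are endpoints of a longest side. We know of no earlier explicit value of $c$ for general convex domains.

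Three ideas in the proof come from earlier work. The first is Kr\"oger's gradient comparison \cite{kroger}. The second is the use of radial Bessel functions as subsolutions, which goes back to Cheng \cite{cheng} and was applied to hot spots by Miyamoto \cite{miya}. The third is due to Deng, Jiang \& Yang \cite{djy}, who compare $u$ with a plane wave to propagate an interior maximum of $|u|$ to the nearest boundary point. Lemma \ref{barrier} is a local variant of their argument. It also applies at boundary points and at the extremum of smaller modulus.

\section{Proof}

\subsection{Outline}
After dilating $\Omega$ and multiplying $u$ by a constant, we may assume
$$\mu_1=1,\qquad u(p)=\max u=1.$$
We fix a global minimum point $m$ and write $r=\inrad(\Omega)$ and $R=2\sqrt3\,r$. The first positive zeros of the Bessel functions $J_0$ and $J_1$ are $j_0=2.40482\ldots$ and $j_1=3.83170\ldots$.

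Suppose that both tips have distance at least $R$ from $p$ and that $\Omega$ is not an equilateral triangle. We will find a tip $q$ for which the angle $\angle qpm$ is obtuse. The argument then has two parts.

\textit{Part 1.} If $|q-p|\le2.736$, then $q$ is separated from $m$ by one or two short segments that start at $p$ and meet the boundary orthogonally. Barriers show that $u$ is large on these segments. This turns out to be incompatible with a comparison between $u$ and a Bessel function centered at $q$.

\textit{Part 2.} If $|q-p|\ge2.736$, then $\Omega$ contains a large obtuse triangle, and a test function adapted to it gives $\mu_1<1$.

\subsection{Two Geometric Lemmata}
If $\overline\Omega$ contains a circular sector of radius $L$ and opening at least $\gamma\in(0,\pi]$, then the disk inscribed in a sector of opening $\gamma$ shows that
\begin{equation}\label{sector}
L\le r\Big(1+\frac1{\sin(\gamma/2)}\Big).
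\end{equation}
Call $z\in\overline\Omega$ \emph{far} if $|z-p|\ge R$.

\begin{lemma}\label{angles}
Let $z_1,z_2,z_3$ be far.
\begin{enumerate}
\item[(a)] Either $\angle z_1pz_2\le60^\circ$ or $\angle z_1pz_2>90^\circ$. If the angle equals $60^\circ$, then $\Omega$ is an equilateral triangle of side $R$.
\item[(b)] If $\angle z_1pz_2>90^\circ$, then $\angle z_ipz_3>90^\circ$ for $i=1$ or $i=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\gamma=\angle z_1pz_2$ and $\sigma=\sin(\gamma/2)$. The set $\overline\Omega$ contains an isosceles triangle with legs $R$ and apex angle $\gamma$. Its inradius $R\sigma\sqrt{(1-\sigma)/(1+\sigma)}$ is at most $r$, which is equivalent to
$$(2\sigma-1)(6\sigma^2-3\sigma-1)\ge0.$$
This fails for $1/2<\sigma\le1/\sqrt2$. If $\sigma=1/2$, the triangle is equilateral with inradius $r$. If $\overline\Omega$ were larger than this triangle, one open side would lie in $\Omega$, and the incircle could be moved towards that side and enlarged.

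(b) Otherwise both angles are at most $60^\circ$, so the ray $pz_3$ lies between the other two. Then $\overline\Omega$ contains a sector of opening $90^\circ$ and radius $R\cos30^\circ=3r$, contradicting \eqref{sector}.
\end{proof}

A \emph{normal segment} is a segment $[p,p']$ with $p'\in\partial\Omega\setminus\{p\}$ such that the line through $p'$ perpendicular to it supports $\Omega$. To a normal segment of length $L$ we attach coordinates $(\xi,\eta)$ with
$$p'=(0,0),\qquad p=(0,L),\qquad\Omega\subset\{\eta>0\}.$$
If $q=(\xi_q,\eta_q)\in\overline\Omega$ and $z=(0,\eta)$ lies on the segment, then
\begin{equation}\label{pyth}
|z-q|^2=|p-q|^2-L^2+\eta^2+2\eta_q(L-\eta)\ge|p-q|^2-L^2.
\end{equation}
A \emph{cut for $q$} is a union $\Sigma$ of one or two normal segments that separates $q$ from $m$ in $\overline\Omega$. We denote by $K$ the component of $\overline\Omega\setminus\Sigma$ that contains $q$.

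\begin{lemma}\label{cut}
Let $q\in\overline\Omega$ and $d=|q-p|$. Suppose that $d\le\pi\le|m-p|$ and $\angle qpm\ge90^\circ$.
\begin{enumerate}
\item[(a)] If $R\le d\le2.736$, there is a cut for $q$ whose segments have length at most $d/1.52$.
\item[(b)] If $r<1$ and $d>L_0:=2r/(1-2r/\pi)$, there is a cut for $q$ whose segments have length at most $L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rays $pq$ and $pm$ divide the plane into two closed sectors of opening at least $90^\circ$. For such a sector $S$, let $L$ be the largest number with $S\cap\overline B(p,L)\subset\overline\Omega$. If $p\in\Omega$, then $L>0$ for both sectors. If $p\in\partial\Omega$, then $L>0$ for exactly one. Consider a sector with $L>0$.

In case (a), \eqref{sector} gives $L\le(1+\sqrt2)r<d$. In case (b), $\overline\Omega$ contains a right triangle with legs $L$ and $\pi$. Hence $r\ge L\pi/(2L+2\pi)$, that is, $L\le L_0<d$. The radial function of $\overline\Omega$ about $p$ is continuous on the directions in $S$. It has minimum $L$ and is at least $d$ on the two bounding rays. So the minimum is attained at a point $p'\in\partial\Omega$ in the interior of $S$. A supporting line at $p'$ must be tangent to $\partial B(p,L)$, so $[p,p']$ is normal.

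If $p\in\Omega$, the two rays $pp'$ obtained in this way separate $q$ from $m$. If $p\in\partial\Omega$, the same is true of the ray $pp'$ together with an outer normal ray at $p$. In both cases the rays meet $\overline\Omega$ exactly in the normal segments, which therefore form a cut.

It remains to bound $t=L/d$ in case (a). Let $\gamma$ be the opening of $S$. Since $q$ and $m$ lie in $\{\eta\ge0\}$ and $L/|m-p|\le0.871t$, we have $\gamma\ge\arccos t+\arccos(0.871t)$. We use this alternately with \eqref{sector} and $r\le d/\sqrt{12}$:
\begin{gather*}
\gamma\ge90^\circ\ \Rightarrow\ t\le0.697\ \Rightarrow\ \gamma\ge98^\circ\ \Rightarrow\ t\le0.672\ \Rightarrow\ \gamma\ge101.5^\circ\\
\Rightarrow\ t\le0.662\ \Rightarrow\ \gamma\ge103^\circ\ \Rightarrow\ t\le0.6576<1/1.52.\qedhere
\end{gather*}
\end{proof}

\subsection{A Gradient Estimate}
We use the following comparison theorem, for curvature $0$ and dimension $2$. It is due to Kr\"oger \cite{kroger}; see Bakry \& Qian \cite{bq} for convex boundaries and for the one-dimensional models. Jiang \& Zhang \cite[\S3]{jz} extended it to compact $RCD^*$ spaces, which include all convex bodies.

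\begin{thm}[Kr\"oger]
The function $u$ is Lipschitz on $\overline\Omega$, and the ratio $|\min u|/\max u$ lies between $|J_0(j_1)|$ and $1/|J_0(j_1)|$. Let $w$ be a strictly monotone solution of
$$w''+\frac{w'}t+w=0\quad\text{on }[a,b]\subset[0,\infty),\qquad w'(a)=w'(b)=0,$$
whose range contains the range of $u$. Then $w^{-1}\circ u$ is $1$-Lipschitz.
\end{thm}

Define the decreasing function $W(s)=J_0(j_1-s)/J_0(j_1)$ for $0\le s\le j_1$.

\begin{lemma}\label{grad}
We have $u(z)\ge W(|z-p|)$ whenever $|z-p|\le j_1$. Moreover, $|m-p|\ge\pi$.
\end{lemma}

\begin{proof}
The first claim is the case $w=J_0/J_0(j_1)$ on $[0,j_1]$. For the second, let $w_a$ be the solution with $w_a(a)=1$ and $w_a'(a)=0$, and let $b$ be its next critical point. The function $y=\sqrt t\,w_a'$ solves $y''+(1-\frac3{4t^2})y=0$, so $b-a\ge\pi$ by Sturm comparison. The number $|w_a(b)|$ is continuous in $a$. It equals $|J_0(j_1)|$ at $a=0$ and tends to $1$ as $a\to\infty$, since $w_a(a+\cdot)\to\cos$. Thus, if $\min u\ne-1$, a multiple of some $w_a$ has the same range as $u$, and $|m-p|\ge b-a$. If $\min u=-1$, letting $a\to\infty$ shows that $\arccos u$ is $1$-Lipschitz.
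\end{proof}

We record some bounds for $W$. We have $|J_0(j_1)|=0.40275\ldots$ and $|J_0^{(5)}|\le\frac1\pi\int_0^\pi\sin^5\theta\,d\theta=\frac{16}{15\pi}$. Taylor's theorem therefore gives
\begin{align*}
W(s)&\ge1-\frac{s^2}2-\frac{s^3}{6j_1}+\Big(1-\frac3{j_1^2}\Big)\frac{s^4}{24}-0.0071s^5\\
&\ge1-\frac{s^2}2-s^2\big(0.0435s-0.0331s^2+0.0071s^3\big).
\end{align*}
On $[0,2.5]$ the last bracket is at most $0.018$ and at most $s/10$. Hence
\begin{equation}\label{W1}
W(s)\ge1-0.52s^2\quad\text{and}\quad W(s)\ge1-\frac{s^2}2-\frac{s^3}{10}\qquad(0\le s\le2.5).
\end{equation}
Also, $W$ vanishes at $j_1-j_0>1.4268$, and $|J_1|\le0.5819$ gives $|W'|\le1.445$. Hence
\begin{equation}\label{W2}
W(s)\ge1.445\,(1.4268-s)\qquad(1.4268\le s\le j_1).
\end{equation}

\subsection{Variational ingredients}
For Lipschitz functions put
$$Q(f,g)=\int_\Omega(\nabla f\cdot\nabla g-fg),\qquad Q(f)=Q(f,f),$$
so that $Q(u,\cdot)=0$. Courant's argument gives the following principle.

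\smallskip
$(*)$ \emph{Let $f,g\ge0$ satisfy $fg=0$, $Q(f)\le0$ and $Q(g)\le0$. If $f+g$ vanishes on a nonempty open subset of $\Omega$, then $f\equiv0$ or $g\equiv0$.}
\smallskip

Otherwise a combination of $f$ and $g$ with mean zero would minimize the Rayleigh quotient. It would then be a nonzero analytic function that vanishes on an open set.

For $q\in\overline\Omega$ let $h_q(z)=J_0(\min\{|z-q|,j_0\})$. The ray from $q$ in direction $\theta$ leaves $\overline\Omega\cap\overline B(q,j_0)$ at a point $z(\theta)$, at distance $\rho(\theta)\ge0$ from $q$. Since $J_0'=-J_1$ and $(sJ_1)'=sJ_0$, integration along rays yields
\begin{equation}\label{polar}
Q(h_q,f)=-\int_{-\pi}^{\pi}f(z(\theta))\,\rho(\theta)J_1(\rho(\theta))\,d\theta.
\end{equation}
In particular, $Q(h_q,f)\le0$ for $f\ge0$. Applying $(*)$ to $h_{x_1}$ and $h_{x_2}$ recovers the known bound \cite{bb,cheng}, whose scale-invariant form is
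\begin{equation}\label{diam}
\sqrt{\mu_1}\,\diam(\Omega)\le2j_0<4.81.
\end{equation}

\begin{lemma}\label{compare}
Let $\Sigma$ be a cut for $q$ and let $t\ge0$. If $u>th_q$ on $\Sigma$, then $u\ge th_q$ on $K$. In particular, $u>h_q$ cannot hold on all of $\Sigma$.
\end{lemma}

\begin{proof}
The functions $f=(th_q-u)_+1_K$ and $g=(-u)_+1_{\overline\Omega\setminus K}$ vanish near $\Sigma$ and are Lipschitz. We have $Q(f)=tQ(h_q,f)\le0$ and $Q(g)=-Q(u,g)=0$. Since $g(m)>0$, $(*)$ gives $f\equiv0$. If $u>h_q$ on $\Sigma$, we could take some $t>1$ and obtain $u(q)>1$.
\end{proof}

\subsection{Barriers}
Along a normal segment, the boundary condition lets us improve Lemma \ref{grad}.

\begin{lemma}\label{barrier}
Consider a normal segment of length $L$ with its coordinates. Let $E=[-a,a]\times[0,b]$ with $a>0$ and $0<b<L$. Put $\rho_1=L-b$ and $\rho_2=\sqrt{a^2+L^2}$, and assume $\rho_2\le j_1$. Suppose that $G\in C^2(E)$ and that
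\begin{enumerate}
\item[(i)] $\Delta G+G\ge0$ in $E$;
\item[(ii)] $G_\xi=-\lambda\xi$ and $0\le G_\eta\le\lambda(L-\eta)$ in $E$, for some function $\lambda>0$;
\item[(iii)] $G(z)\le W(|z-p|)$ on the sides $\eta=b$ and $|\xi|=a$ of $E$;
\item[(iv)] $\kappa:=\int_{\rho_1}^{\rho_2}s\log(s/\rho_1)\,ds<1$.
\end{enumerate}
Then $u\ge G(0,0)$ on the segment.
\end{lemma}

\begin{proof}
Let $f=(G-u)_+$ on $\Omega\cap E$ and $f=0$ on $\Omega\setminus E$. This function is Lipschitz by (iii) and Lemma \ref{grad}. By (ii), $\nabla G(z)=\lambda(z'-z)$ for a point $z'$ of the segment. Since $z'\in\overline\Omega$, convexity gives $\partial_\nu G\le0$ almost everywhere on $\partial\Omega\cap E$. Therefore
$$Q(f)=\int_{\Omega\cap E}(\nabla G\cdot\nabla f-Gf)=\int_{\partial\Omega\cap E}f\,\partial_\nu G-\int_{\Omega\cap E}f(\Delta G+G)\le0.$$
In polar coordinates $(s,\theta)$ about $p$, the function $f$ vanishes unless $\rho_1\le s\le\rho_2$. On each ray, Cauchy--Schwarz gives $f(s,\theta)^2\le\log(s/\rho_1)\int|\nabla f(t,\theta)|^2\,t\,dt$ for $s\ge\rho_1$. Hence $\int f^2\le\kappa\int|\nabla f|^2$, and so $f\equiv0$.

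For $\eta\le b$ we conclude that $u(0,\eta)\ge G(0,\eta)\ge G(0,0)$. For $b\le\eta\le L$ we have $u(0,\eta)\ge W(L-b)\ge G(0,b)\ge G(0,0)$.
\end{proof}

\begin{lemma}\label{segment}
On a normal segment of length $L$,
\begin{enumerate}
\item[(a)] $u>0$ if $L\le1.8$;
\item[(b)] $u\ge1-0.28L^2$ if $L\le1.2$;
\item[(c)] $u\ge1-100L^3$ if $L$ is smaller than a universal constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $L\le1.4$ this follows from Lemma \ref{grad}. Otherwise take
$$a=1.3,\qquad b=L-1\le0.8,\qquad G=1.571\cos\xi-1.57\cos\eta.$$
Then (i) is an equality. Condition (ii) holds because $\lambda=1.571\,\frac{\sin\xi}\xi\ge1.16$, $G_\eta\le1.13$ and $L-\eta\ge1$. Since $\rho_1=1$ and $\rho_2^2\le4.93$, we have $\kappa\le\frac14(4.93\log4.93-3.93)<0.99$. On $\eta=b$,
$$G\le0.478-0.6\xi^2\le1-0.52(1+\xi^2),$$
and \eqref{W1} applies. On $|\xi|=a$, \eqref{W2} bounds $W-G$ from below by
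$$1.445\Big(1.4268-\sqrt{1.69+(1.8-\eta)^2}\Big)-1.571\cos1.3+1.57\cos\eta.$$
This function is concave on $[0,0.8]$. It exceeds $0.003$ at $0$ and $0.36$ at $0.8$, which proves (iii).

(b) Take
$$a=L,\qquad b=0.4L,\qquad G=1.75\cos\xi-(0.75+0.28L^2)\cos\eta.$$
Again (i) is an equality. Condition (ii) holds because $\lambda\ge1$ and $G_\eta\le0.47L$. We have $\kappa\le0.45L^2<1$. Since $1-\cos\xi\ge0.44\xi^2$ for $|\xi|\le1.2$,
$$G\le1-0.28L^2-0.77\xi^2+0.58\eta^2.$$
By \eqref{W1}, it follows that
$$W-G\ge0.25\xi^2-0.24L^2+1.04L\eta-1.1\eta^2.$$
The right side equals $0.25\xi^2$ on $\eta=b$ and is at least $0.01L^2$ on $|\xi|=a$.

(c) Take $a=L^{3/4}$, $b=L-13L^{3/2}$ and
$$G=1-100L^3-\big(\tfrac12+7L\big)\xi^2+8L\eta^2-L^{-1}(\xi^4-6\xi^2\eta^2+\eta^4).$$
Then $\Delta G+G=2L+O(L^{3/2})$, $\lambda\ge1$, $0\le G_\eta\le12L^{3/2}+16L^2$ and $\kappa=O(L^{3/2}|\log L|)$. So (i), (ii) and (iv) hold for small $L$. Put $t=L-\eta$. On $E$, using \eqref{W1},
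$$W\ge1-\tfrac12(\xi^2+t^2)-|\xi|^3-L^3,\qquad G\le1-92L^3-\tfrac12\xi^2-L\xi^2-\xi^4/L.$$
Since $|\xi|^3\le L\xi^2+\xi^4/(4L)$, we obtain $W-G\ge91L^3+3\xi^4/(4L)-t^2/2$. This is positive if $t=13L^{3/2}$ or $|\xi|=a$.
\end{proof}

\subsection{An Eigenvalue Estimate}
The next lemma improves \eqref{diam} in the presence of a large triangle; see \cite{bgh} for general improvements in terms of the width. In this lemma, $\mu_1$ is not normalized and $p$ may be any point of $\overline\Omega$.

\begin{lemma}\label{eigen}
Let $q_1,q_2\in\overline\Omega$ and $d_i=|q_i-p|$. If
$$\angle q_1pq_2>90^\circ,\qquad\min\{d_1,d_2\}\ge\max\{2.736,R\},\qquad\max\{d_1,d_2\}\ge\pi,$$
then $\mu_1<1$.
\end{lemma}

\begin{proof}
Suppose that $\mu_1\ge1$. Move each $q_i$ along the ray $pq_i$ until it lies on $\partial\Omega$, and label the points so that $d_1\le d_2$. If $d_1>\pi$, shrink the whole configuration until $d_1=\pi$. This preserves the hypotheses and increases $\mu_1$. Thus
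$$2.736\le d_1\le\pi\le d_2,\qquad r\le d_1/\sqrt{12}<0.2887\,d_1.$$
Let $T$ be the triangle $q_1pq_2$. Denote its inradius by $r_T$, the length of its base $q_1q_2$ by $2c$, and its smaller base angle, which is at $q_2$, by $A$. By \eqref{diam}, $c\le2.405$. In particular $T$ is nondegenerate.

\textit{Step 1: the shape of $T$.} Consider triangles that are obtuse at $p$. For a fixed base, the law of cosines shows that both base angles increase with each leg, and hence so does the inradius. For fixed legs, the inradius decreases with $c$, because the area decreases and the perimeter increases. Replacing $d_2$ by $\pi$, we obtain
\begin{align*}
\cos A&\le k(d_1,c):=\frac{4c^2+\pi^2-d_1^2}{4\pi c},\\
r_T&\ge\varrho(d_1,c):=\Big(c^2-\frac{(\pi-d_1)^2}4\Big)^{1/2}\Big(1-\frac{4c}{d_1+\pi+2c}\Big)^{1/2}.
\end{align*}
The function $\varrho$ is concave in $d_1$, being a geometric mean of concave functions. Direct evaluation gives the following lower bounds.
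$$\begin{array}{c|ccccc}
(d_1,c)&(2.736,2.31)&(3,2.31)&(\pi,2.28)&(2.736,2.405)&(\pi,2.405)\\\hline
\varrho/d_1&0.291&0.289&0.289&0.276&0.278
\end{array}$$
Since $\varrho\le r<0.2887d_1$, concavity in $d_1$ and monotonicity in $c$ imply
\begin{equation}\label{shape}
c\ge2.28,\qquad c\ge2.31\ \text{ if }d_1\le3,\qquad1.05\,r_T\ge1.05\cdot0.276\,d_1>r.
\end{equation}
In this range $k\le0.845$ and $0\le\partial_ck\le1/\pi$. Hence $\tan A\ge0.63$, and the function $0.13c^2-\frac1{32}k^2/(1-k^2)$ increases in both $d_1$ and $c$. By \eqref{shape}, it suffices to evaluate it at $(2.736,2.31)$ and $(3,2.28)$. There $k^2/(1-k^2)$ is at most $2.014$ and $1.335$, respectively. This gives
\begin{equation}\label{margin}
0.13c^2-\tfrac{99}{160}-\tfrac1{32}\cot^2A\ge0.012.
\end{equation}

\textit{Step 2: little of $\Omega$ lies below the base.} Fix $i\in\{1,2\}$. Use polar coordinates $(s,\theta)$ about $q_i$, with the base along $\theta=0$ and with $T\subset\{\theta\ge0\}$. We claim that
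\begin{equation}\label{bulge}
\overline\Omega\ \text{ has no point with }s\ge0.95c\text{ and }-\pi\le\theta\le-0.075.
\end{equation}
Otherwise there is such a point $z$ with $s=0.95c$, and $|\theta|<\pi/2$ by \eqref{diam}. The angle of the triangle $q_1zq_2$ at the other end of the base has tangent $0.95\sin|\theta|/(2-0.95\cos\theta)\ge0.0676$. So $\overline\Omega$ contains the convex quadrilateral formed by $T$ and the isosceles triangle below the base with base angles $0.067$.

Dilate the incircle of $T$ from $p$ by the factor $1.05$. The new disk lies in the angle at $p$, and its radius $r'$ satisfies $r<r'<1$. The height of $T$ is at most $c$, so the disk reaches at most $0.05c<0.1203$ below the base. Because $T$ is obtuse, the incircle touches the base at distance at least $d_1-r_T\ge1.946$ from both ends, and the dilation moves its center by at most $0.05\sqrt2\,r_T\le0.065$. The distance from the new center to the line of either lower side is therefore at least
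$$(r'-0.1203)\cos0.067+1.88\sin0.067>r'.$$
So the disk lies in $\overline\Omega$, which contradicts $r'>r$. This proves \eqref{bulge}.

\textit{Step 3: a test function.} For $0\le\theta\le A$ put $X=s\cos\theta/c$, $Y=s\sin\theta/(c\tan A)$ and
$$f_i=F(X,Y):=(1-X^2)_+\big(1-\tfrac14X^2-\tfrac34Y^2\big).$$
Set $f_i(s,\theta)=f_i(s,A)$ for $\theta>A$ and $f_i(s,\theta)=f_i(s,0)$ for $\theta<0$. Since $q_i\in\partial\Omega$, the function $f_i$ is Lipschitz on $\Omega$. It is nonnegative and vanishes where $s\cos\theta\ge c$, so $f_1f_2=0$.

The triangle $\{0\le Y\le X\le1\}$ lies in $T$. The integrals of $F^2$, $F_X^2$ and $F_Y^2$ over it with respect to $dX\,dY$ are $0.13$, $\frac{99}{160}$ and $\frac1{32}$. By \eqref{margin}, it contributes to $Q(f_i)$ the amount
$$\tan A\,\big(\tfrac{99}{160}+\tfrac1{32}\cot^2A-0.13c^2\big)\le-0.63\cdot0.012<-0.0075.$$
On each remaining ray $f_i=P(s/\ell)$ for $s\le\ell$, and the ray contributes $I(\tau)\,d\theta$, where
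$$I(\tau)=\int_0^\tau\big(P'(t)^2-\ell^2P(t)^2\big)\,t\,dt$$
and $\tau\ell$ is the smaller of $\ell$ and the length of the ray in $\Omega$. In both cases below $|P'|/P$ is increasing, so $I$ first decreases and then increases.

For $\theta>A$ we have $P=(1-t^2)^2$ and $\ell=c/\cos A\ge2.69$. Then $I(1)=\frac23-\frac{\ell^2}{10}<0$, so $I\le0$.

For $\theta<0$ we have $P=(1-t^2)(1-t^2/4)$ and $\ell=c$. Then $I(1)=\frac{41}{48}-\frac{47}{320}c^2\le0.091$. The integrand is at least $2$ on $[0.95,1]$, so $I\le0$ on $[0,0.95]$. By \eqref{bulge}, these rays contribute at most $0.075\cdot0.091<0.0069$ in total.

Thus $Q(f_1)<0$ and $Q(f_2)<0$. A combination of $f_1$ and $f_2$ with mean zero gives $\mu_1<1$, a contradiction.
\end{proof}

\subsection{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $x_1$ and $x_2$ are both far. Since $x_1x_2$ is a longest side of the triangle $x_1px_2$, we have $\angle x_1px_2\ge60^\circ$. If equality holds, Lemma \ref{angles}(a) shows that $\Omega$ is an equilateral triangle of side $R$, so $\dist(p,\{x_1,x_2\})=R$. This case does occur, see \S3. It remains to exclude $\angle x_1px_2>90^\circ$.

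In that case Lemma \ref{eigen}, applied to $x_1$ and $x_2$, shows that $R<\pi$. So $m$ is far by Lemma \ref{grad}, and Lemma \ref{angles}(b) gives $q\in\{x_1,x_2\}$ with $\angle qpm>90^\circ$. Put $d=|q-p|$. Lemma \ref{eigen}, now applied to $q$ and $m$, shows that $d<2.736$. By Lemma \ref{cut}(a), there is a cut $\Sigma$ for $q$ whose segments have length at most $d/1.52\le1.8$. By \eqref{pyth},
\begin{equation}\label{away}
|z-q|\ge0.753\,d\qquad\text{for }z\in\Sigma.
\end{equation}

\textit{Case 1: $d\le1.824$.} The segments have length at most $1.2$, so Lemma \ref{segment}(b) gives $u\ge1-0.122d^2$ on $\Sigma$. On the other hand, \eqref{away} and $J_0(s)\le1-s^2/4+s^4/64$ give $h_q\le1-0.124d^2$ on $\Sigma$. This contradicts Lemma \ref{compare}.

\textit{Case 2: $1.824<d<2.736$.} By Lemma \ref{segment}(a), $u>0$ on $\Sigma$. Lemma \ref{compare} with $t=0$ gives $u\ge0$ on $K$. By \eqref{polar},
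\begin{equation}\label{zero}
\int_{-\pi}^\pi u(z(\theta))\,\rho(\theta)J_1(\rho(\theta))\,d\theta=0,
\end{equation}
where we measure $\theta$ from the ray $qp$. If a ray misses $\Sigma$, then $z(\theta)\in K$ and the integrand is nonnegative. The rays that meet $\Sigma$ form an interval $[-\theta_1,\theta_2]$ with $0\le\theta_i\le\arcsin(1/1.52)<0.72$. This interval has positive length, because $\Sigma$ separates $q$ from a neighborhood of $m$.

On these rays, $0.753d\le\rho\le j_0$ by \eqref{away}. Since $sJ_1(s)$ increases on $[0,j_0]$, this gives $0.72\le\rho J_1(\rho)\le1.25$. Moreover,
$$|z(\theta)-p|^2\le(\rho-d)^2+\rho d\,\theta^2\le0.457+6.58\,\theta^2<4.$$
By Lemma \ref{grad} and \eqref{W1}, $u(z(\theta))\ge g(\theta):=0.76-3.43\theta^2$. So the integrand in \eqref{zero} is at least $0.72g_+-1.25g_-$. The function
$$\tau\mapsto\int_0^\tau(0.72g_+-1.25g_-)\,d\theta$$
first increases and then decreases. At $\tau=0.72$ it exceeds $0.72\cdot0.238-1.25\cdot0.119>0$, so it is positive on $(0,0.72]$. The integral in \eqref{zero} is therefore positive, a contradiction.
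\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Let $q=x_1$ be the tip nearer to $p$, and put $d=|q-p|$. By \eqref{diam}, it suffices to prove $d\le2r+O(r^2)$. Theorem \ref{main} gives $d\le R$, so we may assume that $r$ is small. We may also assume that $d>L_0$, where $L_0=2r+O(r^2)$ is as in Lemma \ref{cut}(b).

Suppose first that $\angle qpm\ge90^\circ$, and take the cut from Lemma \ref{cut}(b). On this cut, Lemma \ref{segment}(c) and \eqref{pyth} give
$$u\ge1-100L_0^3,\qquad h_q\le1-\tfrac15(d^2-L_0^2).$$
Lemma \ref{compare} forces $d^2\le L_0^2+500L_0^3$, which is the desired bound.

Now suppose that $\gamma=\angle qpm<90^\circ$. Since $|m-p|\ge\pi$, Theorem \ref{main} places $m$ within distance $R$ of $x_2$. Also $\angle pqx_2\le90^\circ$, because $qx_2$ is a diameter. So the triangle $qpm$ has angle at most $90^\circ+O(r)$ at $q$ and angle $O(r)$ at $m$. Hence $\gamma=90^\circ-O(r)$, and the inradius of this triangle gives
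\[
r\ge\frac{d\,|m-p|\sin\gamma}{2(d+|m-p|)}=\frac d2\,\big(1-O(r)\big).\qedhere
\]
\end{proof}

\section{Remarks on the extremal domains}
Let $\Omega$ be an equilateral triangle of side $1$ with vertices $0,x_1,x_2$, and let $e_1,e_2,e_3$ be unit vectors parallel to its sides. It is classical that $\mu_1=16\pi^2/9$ and that
$$u(z)=\sum_{j=1}^3\cos\Big(\frac{4\pi}3\,e_j\cdot z\Big)$$
is a corresponding eigenfunction. It is maximal at $0$, whose distance from both $x_1$ and $x_2$ is $1=2\sqrt3\,\inrad(\Omega)$. This is the equality case of Theorem \ref{main}.

Next, let $\Omega$ be an isosceles triangle with legs $D$ and base $b<D$. Both endpoints of the base are hot spots \cite{cgy,miya2}. If $x_1x_2$ is a leg, one of them has distance $b$ from $\{x_1,x_2\}$, and
$$b=2r\sqrt{\frac{2D+b}{2D-b}}\ge2r+\frac{2r^2}D.$$
Letting $b/D\to0$ shows that neither the constant $2$ nor the order of the error in Theorem \ref{long} can be improved. Letting $b/D\to1$ recovers the constant $2\sqrt3$. We do not know whether these triangles are extremal for each fixed value of $\diam(\Omega)/\inrad(\Omega)>2\sqrt3$.

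\end{document}
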